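\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\def\R{\mathbb{R}}
\def\HH{\mathbb{H}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[The largest spectral bound]{The largest spectral bound of an open manifold under a lower Ricci curvature bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every open manifold $M$ of dimension $n\ge5$, we compute the supremum of the spectral bound of the Laplace--Beltrami operator over all complete non-collapsed metrics with $\Ric\ge-(n-1)$. It takes only two values. It equals $(n-1)^2/4$ when $M$ has one end, is semistable at infinity, and has its fundamental group carried by every neighbourhood of infinity. It equals $n-2$ in all other cases. As a consequence we classify the open manifolds on which the Ricci curvature can be positive in the spectral sense, or positive in the mean in the sense of Bonnefont and Ouhabaz, for a metric which is non-collapsed and has Ricci curvature bounded below. We also show that a closed manifold whose universal cover has an almost maximal spectral bound can have any simply connected manifold as a connected summand.
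\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and the main results}

This paper is concerned with the following question. Given a non-compact manifold and a lower bound for the Ricci curvature, how large can the bottom of the spectrum be? We shall see that the answer depends only on one property of the fundamental group at infinity.

Let $M$ be an open manifold of dimension $n\ge3$, that is, a connected non-compact manifold without boundary. Given a complete metric on $M$, we write $\Delta$ for the non-negative Laplace--Beltrami operator, $\rho(x)$ for the lowest eigenvalue of the Ricci tensor at $x$, and $s(H)=\inf\sigma(H)$ for the spectral bound of a self-adjoint operator $H$. The metric is \emph{non-collapsed} if $\inf_x\vol B(x,1)>0$. We set
\[
\Lambda(M)=\sup\big\{s(\Delta_g):\ g\text{ complete and non-collapsed},\ \Ric_g\ge-(n-1)\big\}.
\]
By Cheng's theorem \cite{Cheng}, $\Lambda(M)\le(n-1)^2/4$, which is the spectral bound of the hyperbolic space $\HH^n$.

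A \emph{neighbourhood of infinity} is an open set, or a closed domain with smooth boundary, whose complement is relatively compact. The manifold has one end if each such neighbourhood contains a connected one. For connected neighbourhoods of infinity $V\subseteq U$, write $V\prec U$ if, for every connected neighbourhood of infinity $V'\subseteq V$, the groups $\pi_1(V')$ and $\pi_1(V)$ have the same image in $\pi_1(U)$. The base point is taken in $V'$. Consider the following two properties.

\smallskip
$(T1)$ \emph{$M$ has one end and is semistable at infinity.} The latter means that for every connected neighbourhood of infinity $U$ there is a $V\prec U$ (see \cite{Geoghegan}).

\smallskip
$(T2)$ \emph{The fundamental group comes from infinity.} For every connected neighbourhood of infinity $V$, the map $\pi_1(V)\to\pi_1(M)$ is onto.

\smallskip
When both hold we say that $M$ is \emph{$1$-connected relative to infinity}. Our main result is the following.

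\begin{thm}\label{main}
Let $M$ be an open manifold of dimension $n\ge5$. Then
\[
\Lambda(M)=\begin{cases}\dfrac{(n-1)^2}{4}&\text{if $M$ is $1$-connected relative to infinity,}\\[2mm] n-2&\text{otherwise.}\end{cases}
\]
In both cases the supremum is approached by metrics with bounded sectional curvature.
\end{thm}

No finiteness assumption is made on the topology. For the interior of a compact manifold the statement takes a simpler form. Recall that a metric $g$ on $\Int W$ is \emph{conformally compact} if $y^2g$ extends to a metric on $W$ for a defining function $y$ of $\partial W$.

\begin{cor}\label{cc}
Let $W$ be a compact connected manifold of dimension $n\ge5$ with non-empty boundary. The supremum of $s(\Delta)$ over conformally compact metrics with $\Ric\ge-(n-1)$ is $(n-1)^2/4$ if $\partial W$ is connected and $\pi_1(\partial W)\to\pi_1(W)$ is onto. It is $n-2$ otherwise.
\end{cor}

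We now describe what was known. Lee \cite{Lee} proved that a conformally compact Einstein manifold with $\Ric=-(n-1)$ has $s(\Delta)=(n-1)^2/4$ if the Yamabe constant of its boundary is non-negative. When this constant is positive, Witten and Yau \cite{WY} showed that the boundary is connected and carries the fundamental group. X.~Wang \cite{Wang1} obtained connectedness of the boundary from the inequalities $\Ric\ge-(n-1)$ and $s(\Delta)>n-2$ alone. Li and Wang \cite{LW} then proved that any complete manifold satisfying these two inequalities has exactly one end of infinite volume. Applied to covering spaces, their theorem gives the upper bound $n-2$ in Corollary \ref{cc}.

Theorem \ref{main} adds two things to these results. First, there is a further obstruction, semistability, which counting the ends of covering spaces does not detect (see Section \ref{secex}). Second, there is no other obstruction: all the remaining topology is irrelevant, up to Cheng's bound. To our knowledge neither statement was known.

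Our starting point is the work of Bonnefont and Ouhabaz \cite{BO}. They proved that $s(\Delta)\ge s(\Delta+\rho)$ when the volume is infinite, and gave conditions under which the right-hand side is positive. Positivity of $\gamma\Delta+\rho$, with a parameter $\gamma>0$, is now known as positive Ricci curvature in the spectral sense. It forces compactness when $\gamma<4/(n-1)$; see \cite{SY} and \cite{AX}. We can say exactly what it means for all other values of $\gamma$.

\begin{thm}\label{gamma}
Let $M$ be an open manifold of dimension $n\ge5$ and let $\gamma>0$. Then $M$ carries a complete non-collapsed metric with Ricci curvature bounded below and $s(\gamma\Delta+\rho)>0$ if and only if one of the following holds:
\begin{itemize}
\item $\gamma>\frac{n-1}{n-2}$;
\item $\frac4{n-1}<\gamma\le\frac{n-1}{n-2}$ and $M$ is $1$-connected relative to infinity.
\end{itemize}
\end{thm}

The curvature conditions of \cite{BO} are, for some $R,w_0>0$ and $\alpha\in[0,1)$,
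\begin{gather}
\inf_{p\in M}\frac1{\vol B(p,R)}\int_{B(p,R)}\min(\rho^+,w_0)>0,\label{mean}\\
\int_M\rho^-\psi^2\le\alpha\int_M\big(|\nabla\psi|^2+\rho^+\psi^2\big),\qquad\psi\in C_c^\infty(M).\label{form}
\end{gather}
Their extension of the Bonnet--Myers theorem, \cite[Theorem 1.2]{BO}, requires in addition subexponential volume growth and a quadratic decay of $\rho^-$. The next result tells which manifolds appear when these are dropped.

\begin{cor}\label{meancor}
An open manifold of dimension $n\ge3$ carries a complete non-collapsed metric with Ricci curvature bounded below which satisfies \eqref{mean} and \eqref{form} if and only if $n\ge6$ and it is $1$-connected relative to infinity.
\end{cor}

Our last result is about closed manifolds with $\Ric\ge-(n-1)$. If the universal cover has spectral bound $(n-1)^2/4$, then the manifold is hyperbolic \cite{Wang2}. If the spectral bound is close to this value, with an error depending on the diameter, then the manifold is diffeomorphic to a hyperbolic one, by the entropy theorem of Chen, Rong and Xu \cite{CRX}. Without a bound on the diameter it need not even be aspherical.

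\begin{thm}\label{closed}
Let $P$ be a closed simply connected manifold of dimension $n\ge5$ and let $\varepsilon>0$. There is an $R>0$ with the following property. If a closed hyperbolic $n$-manifold $Y$ contains an embedded ball of radius $R$, then $Y\#P$ has a metric with $\Ric\ge-(n-1)$ whose universal cover satisfies $s(\Delta)\ge(n-1)^2/4-\varepsilon$.
\end{thm}

Every closed hyperbolic manifold has a finite cover which contains such a ball.

Here is an outline of the proofs. For the obstruction, we use a supersolution of $\gamma\Delta+\rho$ as a conformal factor. In the new metric infinity is at finite distance, and we show that the distance to infinity has no mountain passes of the kind which would violate $(T1)$ or $(T2)$. The second variation of such weighted geodesics goes back to Shen and Ye \cite{SY}. Antonelli, Li and Sweeney \cite{ALS} used it to prove that $\pi_1(W,\partial W)=0$ for spectrally Ricci positive manifolds with mean convex boundary, and Section \ref{secobs} is a version at infinity of their argument.

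For the construction we attach handles one at a time to the boundary at infinity. The overall scheme resembles that of Lawson and Michelsohn \cite{LM} for mean convex boundaries. The main point is an explicit family of metrics with $\Ric\ge-(n-1)$, which deforms a tube about a totally geodesic subspace of $\HH^n$ into a tube about a flat space \emph{without lowering the spectral bound}. In codimension two these are the hyperbolic black holes and the soliton of \cite{Birmingham,HM}. We move slowly through this family along the core of the handle. Slow deformations inside large hyperbolic balls were used by Farrell and Jones \cite{FJ}. For handles of index one, see the boundary connected sums of Mazzeo and Pacard \cite{MP}, and for connected sums when $\gamma>\frac{n-1}{n-2}$ see \cite{AX2}.

\section{Setting and preliminary tools}\label{secprelim}

We recall two analytic facts. If a positive function satisfies $\Delta u\ge\lambda u$, then $s(\Delta)\ge\lambda$. If $\Ric\ge-K$, and if $u\ge0$ satisfies $\Delta u\le Ku$ on $B(x,1)$, then
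\begin{equation}\label{mv}
u(x)^2\le\frac{C(n,K)}{\vol B(x,1)}\int_{B(x,1)}u^2 ;
\end{equation}
see \cite{SC}. We also need the following compactness theorem, in the form given in \cite[Corollary 1]{AX}.

\begin{thm}\label{myers}
Let $n\ge3$ and $0<\gamma<4/(n-1)$. A complete $n$-manifold with $s(\gamma\Delta+\rho)>0$ is compact.
\end{thm}

If $\rho$ is bounded below, this remains true for $\gamma=4/(n-1)$. Indeed $\theta\gamma\Delta+\rho=\theta(\gamma\Delta+\rho)+(1-\theta)\rho$ has a positive spectral bound for $\theta<1$ close to $1$.

A pair $(A,B)$ is \emph{$1$-connected} if every component of $A$ meets $B$, and every path in $A$ with end points in $B$ is homotopic, with fixed end points, to a path in $B$. Equivalently, the preimage of $B$ in the universal cover of each component of $A$ is non-empty and connected. The next statement is the case $r=1$ of \cite[Theorem 3]{Wall}, read from the other side of the cobordism.

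\begin{thm}\label{wall}
Let $C$ be a compact manifold of dimension $n\ge5$ with $\partial C=\Sigma_-\sqcup\Sigma_+$, where $\Sigma_-$ may be empty. If $(C,\Sigma_+)$ is $1$-connected, then $C$ is obtained from $\Sigma_-\times[0,1]$ by attaching handles of index at most $n-2$.
\end{thm}

By a \emph{handle decomposition} of an open manifold we mean an exhaustion $\emptyset=W_0\subset W_1\subset\cdots$ by compact smooth domains, in which $W_{i+1}$ is obtained from $W_i$ by adding a collar and at most one handle. Every open $n$-manifold has one with all indices at most $n-1$. To see this, take an exhaustion by domains whose complements have no relatively compact component, and cancel the $n$-handles in the successive cobordisms.

\section{The distance to infinity and the topological obstruction}\label{secobs}

\begin{thm}\label{obs}
Let $M$ be an open manifold of dimension $n\ge4$, with a complete non-collapsed metric whose Ricci curvature is bounded below. If $s(\gamma\Delta+\rho)>0$ for some $\gamma\le\frac{n-1}{n-2}$, then $M$ is $1$-connected relative to infinity.
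\end{thm}

Since $s(\gamma\Delta+\rho)$ is non-decreasing in $\gamma$, we assume in this section that $\gamma=\frac{n-1}{n-2}$.

Let $s(\gamma\Delta+\rho)=3\lambda$ and choose a smooth function $\rho_0$ with $\rho-\lambda\le\rho_0\le\rho$. Take a non-zero $0\le\phi\in C_c^\infty(M)$ and put $u=(\gamma\Delta+\rho_0-\lambda)^{-1}\phi$. This function is smooth, positive and square integrable, and
\begin{equation}\label{super}
\gamma\Delta u+\rho u\ge\lambda u .
\end{equation}
Outside the support of $\phi$ we have $\Delta u\le Ku$ for a constant $K$. By \eqref{mv} and non-collapsing, $u$ tends to $0$ at infinity. In particular it is bounded. We set
\[
\varphi=\gamma\log u,\qquad g'=e^{2\varphi}g,\qquad\kappa=\frac{n-3}{n-2}\in(0,\gamma).
\]

\begin{lem}\label{stab}
Let $c$ be a $g'$-geodesic whose second variation of length is non-negative for compactly supported variations. Parametrize it by the $g$-arclength $t$. Then, for every compactly supported Lipschitz function $\psi$,
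\begin{equation}\label{sv}
\lambda\int u^\kappa\psi^2\,dt\le(n-1)\int u^\kappa\psi_t^2\,dt .
\end{equation}
In particular $c$ cannot have infinite $g$-length in both directions.
\end{lem}

\begin{proof}
Put $f=(n-2)\varphi$. The formulas for a conformal change give
\[
\Ric_{g'}+\Hess_{g'}f+\frac{df\otimes df}{n-1}=\Ric_g+(\Delta_g\varphi)\,g-\frac{d\varphi\otimes d\varphi}{\gamma}.
\]
Since $\gamma\Delta u/u=\Delta\varphi-|d\varphi|^2/\gamma$, the right-hand side is at least $\lambda g$ by \eqref{super}. Let $\tau$ be the $g'$-arclength. Summing the second variation over a parallel normal frame, we get
\[
0\le\int\Big[(n-1)\chi_\tau^2+\Big(f_{\tau\tau}+\frac{f_\tau^2}{n-1}-\lambda e^{-2\varphi}\Big)\chi^2\Big]d\tau
\]
for compactly supported $\chi$. For $\chi=e^{f/(n-1)}\psi$ the integrand equals
\[
e^{\frac{2f}{n-1}}\big[(n-1)\psi_\tau^2-\lambda e^{-2\varphi}\psi^2\big]+\big(e^{\frac{2f}{n-1}}f_\tau\psi^2\big)_\tau .
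\]
As $d\tau=e^\varphi dt$ and $e^{2f/(n-1)-\varphi}=u^\kappa$, this proves \eqref{sv}. If $t$ runs over $\R$, take $\psi=(1-|t|/T)^+$. Because $u$ is bounded, the right-hand side of \eqref{sv} tends to $0$ as $T\to\infty$, and the left-hand side does not.
\end{proof}

A path is \emph{divergent} if it eventually leaves every compact set. Let $\delta(x)$ be the infimum of the $g'$-lengths of divergent paths starting at $x$. By the argument of Hopf and Rinow, all unit speed $g'$-geodesics from $x$ are defined on $[0,\delta(x))$, and at least one of them is divergent, minimizing and of length $\delta(x)$. We call such a geodesic a \emph{ray}. It has infinite $g$-length, since $g$ is complete.

\begin{lem}\label{delta}
The function $\delta$ is finite, positive and continuous, and tends to $0$ at infinity. It decreases at unit rate along every ray.
\end{lem}

\begin{proof}
Apply \eqref{sv} to a ray from $x$, with $\psi=t$ on $[0,1]$, $\psi=1$ on $[1,T]$, and $\psi$ decreasing linearly to $0$ on $[T,2T]$. Letting $T\to\infty$ gives $\lambda\int_1^\infty u^\kappa dt\le(n-1)\int_0^1u^\kappa dt$. Therefore
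\[
\delta(x)=\int_0^\infty u^\gamma dt\le\Big(1+\frac{n-1}{\lambda}\Big)\|u\|_\infty^{\gamma-\kappa}\sup_{B(x,1)}u^\kappa ,
\]
where the ball is taken for $g$. This is finite and tends to $0$ at infinity. By its definition $\delta$ is positive and $1$-Lipschitz for $g'$, and the last assertion follows.
\end{proof}

Thus the sets $E_r=\{\delta<r\}$, $r>0$, form a basis of neighbourhoods of infinity, and $E_r=M$ for large $r$.

\begin{lem}\label{pair}
For $0<r<R$ the pair $(E_R,E_r)$ is $1$-connected.
\end{lem}

\begin{proof}
Let $\Omega$ be the universal cover of a component of $E_R$. We lift $g'$ and $\delta$ to $\Omega$. Rays starting in $E_R$ stay in $E_R$, so they lift as well. We must show that $\Omega_r=\{\delta<r\}\subset\Omega$ is non-empty and connected.

Every ray enters $\Omega_r$ and then remains in one component of it. So $\Omega_r\ne\emptyset$. Let $e(x)$ be the set of components reached by the rays from $x\in\Omega$. If $x\in\Omega_r$, then $e(x)$ consists only of the component of $x$.

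Suppose that $x_i\to x$ and that $c_i$ is a ray from $x_i$. Along a subsequence the initial velocities converge, and $c_i$ converges locally uniformly to a geodesic $c$ from $x$ on which $\delta$ decreases at unit rate. Hence $c$ is a ray. The components of $\Omega_r$ are open, so $c_i$ and $c$ reach the same component for large $i$. It follows that
\[
S=\{x\in\Omega:\ e(x)\text{ has at least two elements}\}
\]
is closed, and that $e$ is locally constant on $\Omega\setminus S$. If $S$ is empty, then $e$ is constant and $\Omega_r$ is connected.

Assume that $S\neq\emptyset$. This set is invariant under deck transformations, and $\delta\ge r$ on it. The subsets $\{r\le\delta\le R'\}$ of $M$ are compact. Hence $\delta$ attains its minimum $m$ on $S$, at some point $x_0$. Two rays from $x_0$ which reach different components form together a curve $c$ of $g'$-length $2m$.

We claim that no compact arc of $c$ can be replaced by a shorter path in $\Omega$. Otherwise we obtain a curve $\tilde c$ of length less than $2m$ with the same two ends. Each point of $\tilde c$ divides it into two parts whose projections are divergent, and one of them is shorter than $m$. So $\delta<m$ on $\tilde c$, and $\tilde c$ avoids $S$. Then $e$ is constant along $\tilde c$, although it takes different values at the two ends. This proves the claim.

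Therefore $c$ is a smooth geodesic with non-negative second variation. Its $g$-length is infinite in both directions, which contradicts Lemma \ref{stab}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obs}]
Lemma \ref{pair} with $E_R=M$ shows that every $E_r$ is connected. So $M$ has one end. The same lemma shows that $\pi_1(E_r)\to\pi_1(E_R)$ is onto for all $r<R$. Every neighbourhood of infinity contains some $E_r$, and hence $E_R\prec E_R$ for all $R$. Small values of $R$ give $(T1)$ and large values give $(T2)$.
\end{proof}

\section{Handle decompositions of open manifolds}\label{sechandles}

The proof of the next proposition uses general position in the manner of Siebenmann \cite{Siebenmann}. We give it in full, since neighbourhoods of infinity are not assumed to have finitely generated fundamental groups.

\begin{prop}\label{handles}
An open manifold $M$ of dimension $n\ge5$ which is $1$-connected relative to infinity has a handle decomposition with all indices at most $n-2$.
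\end{prop}

\begin{proof}
Call $N$ \emph{clean} if it is a closed connected neighbourhood of infinity with smooth boundary and $N\prec N$. By $(T2)$, $M$ itself is clean. Let $N$ be clean and let $K\subset N$ be a compact set containing $\partial N$. We shall find a clean $N'\subset N\setminus K$ such that $(N\setminus\Int N',\partial N')$ is $1$-connected. Repeating this with larger and larger sets $K$, and applying Theorem \ref{wall} to the successive cobordisms, proves the proposition.

We shall use that removing a closed polyhedron of dimension at most $2$ from an $n$-manifold changes neither $\pi_0$ nor $\pi_1$, because $n\ge5$.

\emph{Step 1. There is a clean $N_1\subset N\setminus K$.} By $(T1)$ we can choose connected neighbourhoods of infinity $D\subset B\subset A\subset N\setminus K$ with $B\prec A$ and $D\prec B$. We take $A$ open, and $B$ and $D$ closed with smooth boundary. As $B\setminus\Int D$ is compact, $\pi_1(B)$ is generated by the image of $\pi_1(D)$ and finitely many elements $a_i$. Since $B\prec A$, there are $b_i\in\pi_1(D)$ such that $a_ib_i^{-1}$ is trivial in $\pi_1(A)$.

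Represent these classes by circles $\ell_i\subset\Int B$. By general position they bound disjoint embedded discs in $A$, transverse to $\partial B$. Let $T_i\cong D^2\times D^{n-2}$ be thin disjoint tubes about these discs, with $\partial D^2\times D^{n-2}\subset\Int B$. Put $B'=B\setminus\bigcup_i\Int T_i$. Then $B'$ is connected and $\pi_1(B')\cong\pi_1(B)$. Let $N_1$ be the union of $B'$ and the thinner tubes $D^2\times\frac12D^{n-2}\subset T_i$, with the corners rounded.

The thinner tubes are $2$-handles attached to $B'$ along the $\ell_i$. Thus $\pi_1(N_1)$ is the quotient of $\pi_1(B)$ by the relations $a_i=b_i$, and it is generated by the image of $\pi_1(D)$. Since $D\prec B$, it is generated by the image of $\pi_1(V')$ for every sufficiently small connected neighbourhood of infinity $V'$. So $N_1$ is clean.

\emph{Step 2. Correction of the boundary.} Put $C_1=N\setminus\Int N_1$ and $\Sigma_1=\partial N_1$. Triangulate $N$ so that $C_1$ and $N_1$ are subcomplexes. The pair $(N,N_1)$ is $1$-connected because $N$ is clean.

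Join each vertex $v$ of $C_1$ to $N_1$ by an edge path $\alpha_v$, which is constant if $v\in N_1$. For each edge $e=[v,w]$ of $C_1$, the path $\alpha_v^{-1}e\,\alpha_w$ can be deformed into $N_1$, with fixed end points, inside the $2$-skeleton of $N$. There are finitely many of these paths and homotopies. So they lie in $C_1\cup Z$ for a finite subcomplex $Z$ of the $2$-skeleton of $N_1$. Deforming edge paths one edge at a time, we see that $(C_1\cup Z,\Sigma_1\cup Z)$ is $1$-connected.

Let $Q$ be a smooth regular neighbourhood of $\Sigma_1\cup Z$ in $N_1$, and let $N'$ be the closure of $N_1\setminus Q$. Then $(C_1\cup Q,Q)$ is $1$-connected. The set $Q\setminus(\Sigma_1\cup Z)$ deformation retracts onto $\partial N'$, and $N_1\setminus(\Sigma_1\cup Z)$ deformation retracts onto $N'$. Since $\Sigma_1$ is boundary and $\dim Z\le2$, the inclusions $\partial N'\subset Q$ and $N'\subset N_1$ induce bijections on $\pi_0$ and $\pi_1$. Consequently $N'$ is clean and $(C_1\cup Q,\partial N')$ is $1$-connected.
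\end{proof}

\section{The model metrics}\label{secmodels}

In this section and the next, $n\ge3$. We work with pairs $(g,F)$ of a metric and a function, and we treat two cases together:
\begin{itemize}
\item[(A)] $\sigma=\frac{n-1}2$, and the indices $0\le k\le n-2$ are allowed;
\item[(B)] $\sigma=n-2$, and the indices $0\le k\le n-1$ are allowed.
\end{itemize}
We put $\lambda_\sigma=\sigma(n-1-\sigma)$. This is $(n-1)^2/4$ in case (A) and $n-2$ in case (B). The inequalities which we want to preserve are
\begin{equation}\label{ineq}
\rho\ge-(n-1),\qquad e^{\sigma F}\Delta e^{-\sigma F}=-\sigma\Delta F-\sigma^2|\nabla F|^2\ge\lambda_\sigma .
\end{equation}
The second one holds as soon as $-\Delta F\ge n-1$ and $|\nabla F|\le1$. So \eqref{ineq} holds on $\HH^n$ for $F=-\log y$ in the half-space model, and for $F=\log\cosh r$ where $r$ is the distance to a point.

Let $1\le k\le n-1$, $j=n-k$ and $c\in[0,1]$. For $z\in\R^j$ put $a=\sqrt{1+|z|^2}$. We define a metric $g_c$ on $\R^j$. If $j=1$, let $g_c=dz^2/a^2$. If $j\ge2$, let
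\[
g_c=\frac{da^2}{V}+\beta^2V\,g_{S^{j-1}},\qquad V(a)=a^2-c^2-(1-c^2)a^{-q},
\]
where
\[
q=\frac{2(k-1)}j,\qquad\beta=\frac2{V'(1)} .
\]
For $c=1$ this is the hyperbolic metric.

These metrics are smooth jointly in $(c,z)$. Indeed $V(1)=0$ and $V'>0$, so $V=|z|^2U$ with $U$ a smooth positive function of $(c,|z|^2)$, equal to $1/\beta$ at $z=0$. Hence
\[
g_c=\frac{d|z|^2}{a^2U}+\beta^2U\,|z|^2g_{S^{j-1}},
\]
and the two coefficients $1/(a^2U)$ and $\beta^2U$ agree at the origin.

Let $\bar B$ be the closed ball obtained by adding to $\R^j$ its sphere at infinity, with defining function $\eta=1/a$. For $j\ge2$,
\begin{equation}\label{comp}
\eta^2g_c=\frac{d\eta^2}{\tilde V}+\beta^2\tilde V g_{S^{j-1}},\qquad\tilde V=1-c^2\eta^2-(1-c^2)\eta^{q+2},
\end{equation}
and for $j=1$ we have $\eta^2g_c=d\eta^2/(1-\eta^2)$. Thus $\eta^2g_c$ is a $C^2$ metric on $\bar B$ which depends smoothly on $c$, and $|d\eta|=1$ on $\partial\bar B$.

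Our model of index $k$ is $\R^k\times\R^j$, with coordinates $(t,x,z)\in\R\times\R^{k-1}\times\R^j$ and
\begin{equation}\label{model}
g=a^2\big(dt^2+e^{2ct}|dx|^2\big)+g_c,\qquad F=\log a+ct .
\end{equation}
The metric in parentheses has constant curvature $-c^2$.

\begin{lem}\label{models}
The pair \eqref{model} satisfies \eqref{ineq} for every allowed index $k\ge1$ and every $c\in[0,1]$.
\end{lem}

\begin{proof}
Let $j\ge2$. If $r$ is the radial arclength of $g_c$, then $g$ is a doubly warped product with warping functions $a$ and $f=\beta\sqrt V$, and
\[
a_r^2=V,\qquad a_{rr}=\tfrac12V',\qquad f_r=\tfrac12\beta V',\qquad f_{rr}=\tfrac12V''f .
\]
The eigenvalues of the Ricci tensor along $\R^k$, along $\partial_r$ and along the sphere are therefore
\begin{align*}
\rho_1&=-\frac{jV'}{2a}-(k-1)\frac{V+c^2}{a^2},\\
\rho_2&=-\frac{kV'}{2a}-(j-1)\frac{V''}2,\\
\rho_3&=-\frac{kV'}{2a}-\frac{V''}2-(j-2)\frac{V'^2-V'(1)^2}{4V}.
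\end{align*}
With $E=(1-c^2)a^{-q-2}\ge0$ we have
\[
\frac{V+c^2}{a^2}=1-E,\qquad\frac{V'}{2a}=1+\frac q2E,\qquad\frac{V''}2=1-\frac{q(q+1)}2E .
\]
Using $k-1=jq/2$ we find
\[
\rho_1=-(n-1),\qquad\rho_2=-(n-1)+\tfrac14(j-2)q(q+2)E\ge-(n-1).
\]
The function $V''$ is non-decreasing, so
\[
V'(a)^2-V'(1)^2=2\int_1^aV'V''\le2V''(a)V(a).
\]
Hence $\rho_3\ge\rho_2$. Finally,
\[
-\Delta F=\frac{jV'}{2a}+(k-1)\frac{V+c^2}{a^2}=n-1,\qquad|\nabla F|^2=\frac{V+c^2}{a^2}\le1 .
\]

Now let $j=1$, which occurs only in case (B). With $z=\sinh r$ we have $g_c=dr^2$, $a=\cosh r$ and
\[
|\nabla F|^2=\frac{\sinh^2r+c^2}{\cosh^2r}\le1 .
\]
The Ricci eigenvalues are $-(n-1)$ and $-1-(n-2)|\nabla F|^2$. Moreover $-\Delta F=1+(n-2)|\nabla F|^2$. For $\sigma=n-2$ this gives $-\sigma\Delta F-\sigma^2|\nabla F|^2=n-2$.
\end{proof}

By a \emph{model} we mean one of the pairs \eqref{model} with an allowed index, or one of the two pairs on $\HH^n$ mentioned after \eqref{ineq}. We identify functions $F$ which differ by a constant. The following observation describes what happens near a boundary at infinity.

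\begin{lem}\label{blow}
Let $\bar g_i$ be metrics on a fixed coordinate half-ball in $\{y\ge0\}$, uniformly comparable to the Euclidean metric. Let $x_i$ be points with $y_i=y(x_i)>0$, converging to the centre of the half-ball. Suppose that $|dy|_{\bar g_i}(x_i)\to1$, and that for every $A$
\[
y|\partial\bar g_i|+y^2|\partial^2\bar g_i|\to0\quad\text{uniformly on }\{0<y\le Ay_i\}.
\]
Then a subsequence of $(y^{-2}\bar g_i,-\log y)$, based at $x_i$, converges in the pointed $C^2$ sense to $(\HH^n,-\log y)$.
\end{lem}

\begin{proof}
Translate and dilate the coordinates so that $x_i$ becomes $(0,1)$. Along a subsequence the metrics converge locally in $C^2$ to $y^{-2}\bar g$, where $\bar g$ has constant coefficients and $|dy|_{\bar g}=1$. A linear change of coordinates which preserves $y$ makes $\bar g$ Euclidean.
\end{proof}

The pairs \eqref{model} are homogeneous along $\R^k$ and depend continuously on $c\in[0,1]$. By \eqref{comp} and Lemma \ref{blow}, they converge to $\HH^n$ as $|z|\to\infty$. So there are constants $K,v>0$, depending only on $n$, such that every model satisfies
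\begin{equation}\label{bg}
|\sec|\le K/2,\qquad\vol B(x,1)\ge2v\quad\text{for all }x .
\end{equation}

\section{Attaching handles at infinity}\label{secattach}

Fix $\varepsilon>0$ and one of the cases (A) and (B). Let $W$ be a compact manifold with boundary, not necessarily connected. Let $y$ be a smooth defining function of $\partial W$, positive in the interior, and let $g$ be a smooth metric on $\Int W$. We say that $(g,y)$ is \emph{admissible} if $\bar g=y^2g$ extends to a $C^2$ metric on $W$ with $|dy|_{\bar g}=1$ on $\partial W$, and if at every point $x\in\Int W$
\begin{equation}\label{adm}
\begin{gathered}
\rho\ge-(n-1)-\varepsilon,\qquad\Delta(y^\sigma)\ge(\lambda_\sigma-\varepsilon)y^\sigma,\\
|\sec|\le K,\qquad\vol B(x,1)\ge v .
\end{gathered}
\end{equation}
The modifications below depend on a large parameter $L$. To check \eqref{adm} for large $L$ on a region, it is enough to show that for any points $x_L$ in this region, a subsequence of the pairs $(g_L,-\log y_L)$ based at $x_L$ converges to a model in the pointed $C^2$ sense. Indeed, a sequence of points violating \eqref{adm} would contradict \eqref{ineq} or \eqref{bg} in the limit. Note that $\varepsilon$, $K$ and $v$ do not deteriorate from one modification to the next.

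\begin{lem}\label{collar}
Let $(g,y)$ be admissible and let $\partial W\times[0,y_0)$ be a collar whose second coordinate is $y$. Let $\bar g_1$ be a smooth metric on this collar with $|dy|_{\bar g_1}=1$ on $\partial W$. Then there is an admissible pair $(g',y)$ such that $g'=g$ on a prescribed compact subset of $\Int W$ and $g'=y^{-2}\bar g_1$ near $\partial W$.
\end{lem}

\begin{proof}
Let $\chi$ be a smooth function with values in $[0,1]$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\tau=\chi(-L^{-1}\log y)$. Define $g'=y^{-2}\bar g'$ by interpolating the dual metrics:
\[
(\bar g')^{-1}=(1-\tau)\,\bar g^{-1}+\tau\,\bar g_1^{-1}.
\]
Then $g'=g$ on $\{y\ge e^{-L}\}$ and $\bar g'=\bar g_1$ on $\{y\le e^{-2L}\}$. For large $L$, the unit balls centred in $\{y\ge e^{-L/2}\}$ are unchanged. On $\{y\le e^{-L/2}\}$ we have $|dy|_{\bar g'}\to1$ uniformly. Also $|y\tau_y|+|y^2\tau_{yy}|\le C/L$ everywhere. So Lemma \ref{blow} applies to any sequence of points in this region, and \eqref{adm} holds for large $L$.
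\end{proof}

\begin{lem}\label{attach}
Let $(g,y)$ be admissible on $W$, and let $W'$ be obtained from $W$ by attaching a handle of allowed index $k$. Then $W'$ has an admissible pair which agrees with $(g,y)$ on a prescribed compact subset of $\Int W$.
\end{lem}

\begin{proof}
If $k=0$ we add a copy of $\HH^n$ with $y=1/\cosh r$. Its compactification is the round hemisphere.

Let $k\ge1$ and $j=n-k$, and let $S^{k-1}\times D^j\subset\partial W$ be the attaching region. Choose a metric $h$ on $\partial W$ which equals $g_{S^{k-1}}+|d\xi|^2$ there, where $\xi\in D^j$. By Lemma \ref{collar} we may assume that $g=y^{-2}(dy^2+h)$ near $\partial W$. Near the attaching sphere introduce coordinates $(t,z)\in\R\times\R^j$ by
\[
y=e^{-t}/a,\qquad\xi=yz,\qquad a=\sqrt{1+|z|^2}.
\]
Then $y^2+|\xi|^2=e^{-2t}$. For large $t$ we obtain
\begin{equation}\label{tube}
g=a^2\big(dt^2+e^{2t}g_{S^{k-1}}\big)+g_1,\qquad-\log y=\log a+t,
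\end{equation}
where $g_1$ is the metric $g_c$ with $c=1$.

We now define a Riemannian $k$-disc $(D,g_D)$ with two functions $c$ and $p$. Fix a smooth function $\chi_0$ with values in $[0,1]$, equal to $1$ on $(-\infty,4/3]$ and to $0$ on $[5/3,\infty)$. On $[L,2L]\times S^{k-1}$ let
\[
c(t)=\chi_0(t/L),\qquad p(t)=\exp\Big(L+\int_L^tc\Big),\qquad g_D=dt^2+p(t)^2g_{S^{k-1}} .
\]
Along $t=2L$ glue in a $k$-disc with the metric $p(2L)^2g_0$. Here $g_0$ is a fixed metric which is a product near the boundary and induces the unit round metric on it. On this disc put $c=0$ and $p=p(2L)$. (When $k=1$, $D$ is an interval.) On $D\times\R^j$ define
\begin{equation}\label{new}
g'=a^2g_D+g_c,\qquad y'=\frac1{p\,a},
\end{equation}
where $c$ is now a function on $D$.

Near $t=L$ we have $c=1$ and $p=e^t$, so \eqref{new} coincides with \eqref{tube}. We remove from $W$ the half-tube $\{y^2+|\xi|^2<e^{-2L}\}$ about the attaching sphere, and glue in $D\times\bar B$ along $S^{k-1}\times\bar B$. The resulting manifold is $W'$, and it carries a pair $(g',y')$ which is smooth in the interior. For large $L$ the prescribed compact set is not affected. On the new part,
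\[
y'^2g'=p^{-2}\big(g_D+\eta^2g_c\big),\qquad y'=\eta/p .
\]
By \eqref{comp} this metric is $C^2$ up to the boundary, and $|dy'|=1$ there.

It remains to check \eqref{adm}. Since $|\nabla t|\le1$, only the points of the new part and the old points with $t\ge L-2$ need attention. Near the latter, \eqref{new} is also valid, with $c=1$ and $p=e^t$. Let $x_L=(d_L,z_L)$ be a sequence of such points. We may assume that $c(d_L)\to c_\infty$. All derivatives of $c$ tend to $0$, while $p(d_L)\to\infty$. Hence, on balls of any fixed radius about $d_L$, we have smooth convergence
\[
g_D\to dt^2+e^{2c_\infty t}|dx|^2,\qquad c\to c_\infty,\qquad\log p-\log p(d_L)\to c_\infty t .
\]
This includes the points of the capping disc, where $c_\infty=0$ and the limit is Euclidean.

If $z_L$ has a bounded subsequence, then $(g',-\log y')$ subconverges to the model \eqref{model} with parameter $c_\infty$. If $|z_L|\to\infty$, apply Lemma \ref{blow} to the metrics $g_D+\eta^2g_c$ and the coordinate $\eta$. These metrics are locally bounded in $C^2$, and $\log p$ becomes constant after the dilation. So the limit is $(\HH^n,-\log y)$. In both cases the limit is a model, and \eqref{adm} holds for large $L$.
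\end{proof}

\begin{prop}\label{construct}
Let $M$ be an open $n$-manifold with a handle decomposition in which all indices are allowed. For every $\varepsilon>0$ it has a complete non-collapsed metric with bounded sectional curvature such that
\[
\Ric\ge-(n-1),\qquad s(\Delta)\ge\lambda_\sigma-\varepsilon .
\]
If $M=\Int W$, where $W$ is built from finitely many handles of allowed index, this metric can be chosen conformally compact.
\end{prop}

\begin{proof}
Let $(W_i)$ be the decomposition. We construct admissible pairs $(g_i,y_i)$ on $W_i$ by induction, using Lemma \ref{attach}. At each stage we choose $\eta_i>0$ so small that the complement of $K_i=\{y_i\ge\eta_i\}$ is a collar of $\partial W_i$, and that $K_i$ contains the closed $2$-neighbourhood of $K_{i-1}$. We require the next pair to agree with $(g_i,y_i)$ on $K_i$.

The manifold $K_{i+1}$ is obtained from $K_i$ in the same way as $W_{i+1}$ from $W_i$. So $\bigcup_iK_i$ is diffeomorphic to $M$. The pairs stabilize on each $K_i$ to a pair $(g,y)$ which satisfies \eqref{adm}. The metric $g$ is complete, because the distance from $K_{i-1}$ to $\partial K_i$ is at least $2$. The positive supersolution $y^\sigma$ gives $s(\Delta)\ge\lambda_\sigma-\varepsilon$. Multiplying $g$ by $1+\varepsilon/(n-1)$, and starting from a smaller $\varepsilon$, we get the result.

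If there are finitely many handles we stop after the last one. Lemma \ref{collar} then makes the compactified metric smooth.
\end{proof}

\section{Proofs of the main results}\label{secproofs}

\begin{proof}[Proof of Theorem \ref{main}]
Every open manifold has a handle decomposition with indices at most $n-1$. So $\Lambda(M)\ge n-2$ by case (B) of Proposition \ref{construct}. If $M$ is $1$-connected relative to infinity, Proposition \ref{handles} and case (A) give $\Lambda(M)\ge(n-1)^2/4$. Equality then follows from Cheng's theorem.

Conversely, suppose that a complete non-collapsed metric has $\Ric\ge-(n-1)$ and $s(\Delta)>n-2$. For $\gamma=\frac{n-1}{n-2}$ we get $s(\gamma\Delta+\rho)\ge\gamma s(\Delta)-(n-1)>0$. By Theorem \ref{obs}, $M$ is $1$-connected relative to infinity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cc}]
The manifold $\Int W$ has one end exactly when $\partial W$ is connected. It is then semistable, since its end is a collar, and $(T2)$ says that $\pi_1(\partial W)\to\pi_1(W)$ is onto. Conformally compact metrics are complete and non-collapsed, so the upper bounds follow from Theorem \ref{main}. The lower bounds follow from the last assertion of Proposition \ref{construct}, together with Theorem \ref{wall} in the first case.
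\end{proof}

\begin{proof}[Proof of Theorem \ref{gamma}]
If $\gamma\Lambda(M)>n-1$, the metrics of Theorem \ref{main} satisfy $s(\gamma\Delta+\rho)\ge\gamma s(\Delta)-(n-1)>0$. This gives existence in both cases. The values $\gamma\le4/(n-1)$ are excluded by Theorem \ref{myers} and the comment after it. For $\gamma\le\frac{n-1}{n-2}$ the topological condition is necessary by Theorem \ref{obs}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{meancor}]
When the Ricci curvature is bounded below, \eqref{mean} and \eqref{form} imply $s(\Delta+\rho)>0$, by \cite[Theorem 4.1 and Remark 4.2]{BO}. Then $n\ge6$ by Theorem \ref{myers} and the comment after it, and Theorem \ref{obs} applies.

Conversely, let $n\ge6$, so that $(n-1)^2/4>n-1$. Theorem \ref{main} provides a non-collapsed metric $g$ with bounded curvature, $\Ric\ge-(n-1)$ and $s(\Delta+\rho)>0$. Its injectivity radius is bounded below \cite{CGT}. Since $\rho$ is bounded, there is a $c_1>0$ with
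\begin{equation}\label{coer}
\int|\nabla\psi|^2+\rho\psi^2\ge c_1\|\psi\|_{H^1}^2 .
\end{equation}
Let $(x_i)$ be a maximal $1$-separated set. Let $\omega$ be a smooth function supported in $[-1,1]$, with $\omega(r)=-r^2$ for $|r|\le1/2$. For small $\tau>0$ put
\[
\tilde g=e^{2w}g,\qquad w=\tau^2\sum_i\omega\big(d(\cdot,x_i)/\tau\big).
\]
Then $\Ric_{\tilde g}=\Ric_g-(n-2)\Hess w+(\Delta w)g+O(\tau^2)$. By Hessian comparison, $\tilde\rho$ is bounded independently of $\tau$, and $\tilde\rho\ge1$ on the balls $B(x_i,\tau/2)$. Hence $\tilde g$ satisfies \eqref{mean} with $R=3$ and $w_0=1$.

Outside the balls $B(x_i,\tau)$ nothing has changed. The local Sobolev and H\"older inequalities give $\sum_i\int_{B(x_i,\tau)}\psi^2\le C\tau^2\|\psi\|^2_{H^1}$. So for small $\tau$ the inequality \eqref{coer} holds for $\tilde g$ with the constant $c_1/2$. As $\tilde\rho^+$ is bounded, there is a $c_2\in(0,1)$ such that, in the metric $\tilde g$,
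\[
\int|\nabla\psi|^2+\tilde\rho\psi^2\ge c_2\int|\nabla\psi|^2+\tilde\rho^+\psi^2 .
\]
This is \eqref{form} with $\alpha=1-c_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
Let $W$ be $P$ with an open ball removed. By Theorem \ref{wall} it is built from handles of index at most $n-2$. So by Lemma \ref{attach} it has an admissible pair in case (A). We apply Lemma \ref{collar} with
\[
\bar g_1=dy^2+(1-y^2/4)^2g_{S^{n-1}},
\]
for which $y^{-2}\bar g_1$ is the hyperbolic metric in polar coordinates, $y=2e^{-r}$. We obtain a complete metric $g_P$ on $\Int W$ with $\rho\ge-(n-1)-\varepsilon$ and $s(\Delta)\ge(n-1)^2/4-\varepsilon$. Outside a compact core it is isometric to the exterior of a ball of some radius $R_0$ in $\HH^n$.

Let $R=R_0+L$. Inside an embedded ball of radius $R$ in $Y$, replace the concentric ball of radius $R_0$ by this core. The result is a metric on $Y\#P$. The core is simply connected, so the universal cover is $\HH^n$ with each lift of the smaller ball replaced by a copy of the core.

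On the universal cover choose a function $\theta$ which vanishes near the cores, equals $\pi/2$ outside the lifted balls of radius $R$, and satisfies $|\nabla\theta|\le2/L$. For $\psi\in C_c^\infty$,
\[
\int|\nabla\psi|^2=\int|\nabla(\psi\cos\theta)|^2+\int|\nabla(\psi\sin\theta)|^2-\int|\nabla\theta|^2\psi^2 .
\]
The function $\psi\cos\theta$ is supported in disjoint copies of a subset of $(\Int W,g_P)$. The function $\psi\sin\theta$ is supported in a subset of $\HH^n$. Therefore $s(\Delta)\ge(n-1)^2/4-\varepsilon-4/L^2$. We take $L$ large, rescale the metric and adjust $\varepsilon$.
\end{proof}

\section{Examples and further remarks}\label{secex}

Let $n\ge5$. If $P$ is a closed connected $n$-manifold, then
\[
\Lambda(P\setminus\{\text{point}\})=\begin{cases}(n-1)^2/4&\text{if $P$ is simply connected,}\\ n-2&\text{otherwise.}\end{cases}
\]
Moreover $\Lambda(P'\times\R^2)=(n-1)^2/4$ for every closed connected manifold $P'$ of dimension $n-2$.

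The next example shows that semistability is a separate obstruction. Let $T_1\supset T_2\supset\cdots$ be copies of $S^1\times D^{n-1}$ in $S^n$, each running twice around the interior of the previous one, whose intersection $\Sigma$ is a dyadic solenoid. By general position, $M=S^n\setminus\Sigma$ is simply connected and has one end. So the theorem of Li and Wang puts no restriction on it. However $\pi_1(T_i\setminus\Sigma)\cong\mathbb Z$, and the maps between successive groups are multiplication by $2$. Hence $M$ is not semistable and $\Lambda(M)=n-2$. In contrast, the complement of a circle in $S^n$ has $\Lambda=(n-1)^2/4$.

A finitely presented group is called one-ended, or semistable at infinity, when the universal cover of a finite complex with this fundamental group has that property \cite{Geoghegan}. Theorem \ref{obs} thus has the following consequence.

\begin{cor}
Let $Y$ be a closed manifold of dimension $n\ge4$ with $\Ric\ge-(n-1)$. If its universal cover has $s(\Delta)>n-2$, then $\pi_1(Y)$ is one-ended and semistable at infinity.
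\end{cor}

\begin{rmk}
Non-collapsing cannot be removed from Theorem \ref{main}. The cusp metric $dt^2+e^{2t}g_{\mathrm{flat}}$ on $\R\times T^{n-1}$ has $\Ric=-(n-1)$ and $s(\Delta)=(n-1)^2/4$, while this manifold has two ends and $\Lambda=n-2$.
\end{rmk}

\begin{rmk}
For $n=3$ the two values coincide, and Proposition \ref{construct} gives $\Lambda(M)=1$ for every open $3$-manifold. For $n=4$ our arguments give $\Lambda(M)=2$ if $M$ is not $1$-connected relative to infinity, and $\Lambda(M)=9/4$ if $M$ has a handle decomposition with indices at most $2$. We do not know the value for the remaining $4$-manifolds. Nor do we determine, in any dimension, for which manifolds the supremum is attained.
\end{rmk}

\end{document}
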